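# Infinitely many synchronizing groups of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bray, Cai, Cameron, Spiga and Zhang proved that a primitive group of diagonal type is synchronizing if and only if it is separating, and that this requires its socle to have exactly two simple factors. The only socles known to give synchronizing groups were $\mathrm{PSL}(2,13)^2$ and $\mathrm{PSL}(2,17)^2$, both by computer calculation. We prove, without computation, that $\mathrm{Sz}(q)\times\mathrm{Sz}(q)$ in its diagonal action is separating for every simple Suzuki group. This gives the first infinite family of synchronizing groups of diagonal type, and classifies those whose degree is prime to $3$.

## 1. Introduction

A permutation group $G$ on a finite set $\Omega$ is *synchronizing* if, for every non-permutation $f:\Omega\to\Omega$, the monoid $\langle G,f\rangle$ contains a constant map. For transitive $G$, a *witness* is a pair of subsets $A,B\subseteq\Omega$ such that
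$$|A|,|B|>1,\qquad |A||B|=|\Omega|,\qquad |A^g\cap B|=1\quad\text{for all }g\in G.$$
The group is *separating* if it has no witness. Separating groups are synchronizing, synchronizing groups are primitive, and both properties pass to overgroups [1].

For a non-abelian finite simple group $T$, the *diagonal action* of $T\times T$ on $T$ is given by $(g,h):x\mapsto g^{-1}xh$. A primitive group of simple diagonal type with two socle factors has such a group as its socle.

### Previous results

Bray, Cai, Cameron, Spiga and Zhang [5, Theorems 1.3–1.6] proved the following.

> A primitive group that is not almost simple is synchronizing if and only if it is separating. A synchronizing group that is neither affine nor almost simple is of simple diagonal type with exactly two socle factors.

This does not decide whether any group with two socle factors is synchronizing, and they asked whether all are non-synchronizing. The following is known.

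* If $T$ has an exact factorization into proper subgroups, then $T\times T$ is non-synchronizing (Neumann [10]).
* Bamberg, Giudici, Lansdown and Royle [3] answered the question negatively. They showed that $T\times T$ is separating for $T=\mathrm{PSL}(2,13)$ and $T=\mathrm{PSL}(2,17)$, using clique searches and integer programming.
* Bamberg, Freedman and Giudici [2] proved that no group of diagonal type has the stronger property of being *spreading*. They describe the examples of [3] as the only known synchronizing ones, and Cameron's survey of September 2026 [6, §7.1] cites no others.
* Bamberg and Mattheus [4] proved that, for $q\ge13$, no subset of $\mathrm{SL}(2,q)$ is sharply transitive on non-zero vectors. This excludes one kind of witness for $T=\mathrm{PSL}(2,q)$.

### New results

**Theorem 1.** *Let $q\ge8$ be an odd power of $2$ and let $T=\mathrm{Sz}(q)$. Then $T\times T$ in its diagonal action is separating. Hence every primitive group of diagonal type with socle $T\times T$ is separating and synchronizing.*

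By [2], "separating" cannot be improved to "spreading". For degrees prime to $3$, Theorem 1 turns the result of [5] on diagonal groups into a classification.

**Theorem 2.** *Let $G$ be a primitive group of degree prime to $3$ that is neither affine nor almost simple. The following are equivalent:*

1. *$G$ is separating;*
2. *$G$ is synchronizing;*
3. *$G$ is of simple diagonal type with exactly two socle factors.*

*Proof, given Theorem 1.* The implication (1)⇒(2) always holds, and (2)⇒(3) is the result of [5] quoted above. If (3) holds and the socle is $T\times T$, then the degree is $|T|$. By a theorem of Thompson (see [8]), the only non-abelian finite simple groups of order prime to $3$ are the Suzuki groups. So (1) follows from Theorem 1. ∎

**Corollary 3.** *Let $T=\mathrm{Sz}(q)$ with $q\ge8$.*

*(a) If $1<K<T$, then no subset of $T$ is sharply transitive on the cosets of $K$.*

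*(b) Let $\Gamma$ be a Cayley graph of $T$, neither complete nor null, whose connection set is a union of conjugacy classes. Then the product of its clique number and independence number is less than $|T|$.*

*Proof.* A set $B$ that is sharply transitive on the right cosets of $K$ meets every set $g^{-1}Kh$ exactly once, so $(K,B)$ would be a witness. In (b), the product is at most $|T|$ by the clique–coclique bound, and a clique and an independent set attaining equality would form a witness. ∎

We do not settle the problem for other simple groups. In particular, the question in [3] about $\mathrm{PSL}(2,q)$ with $q\equiv1\pmod 4$ is not answered here.

The proof of Theorem 1 converts a witness into a family of factorizations in the group ring of the cyclic group of order $q-1$. A parity argument, a second-moment identity and a congruence then restrict the sizes of the two sets. The remaining cases are excluded by character estimates and by an analogue of Segre's lemma of tangents.

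## 2. Witnesses and characters

In this section $T$ is any finite group. For $S\subseteq T$ and a function $\varphi$ on $T$, write $\varphi(S)=\sum_{s\in S}\varphi(s)$. For each irreducible character $\chi$, fix a unitary representation $\rho_\chi$ affording it.

We say that $S$ **kills** $\chi$ if $\rho_\chi(S)=0$. In that case $\chi(g^{-1}S)=0$ for all $g\in T$. In general,
$$\sum_{s\in S}\chi(s^{-1}S)=\operatorname{tr}\big(\rho_\chi(S)^*\rho_\chi(S)\big)\ge0, \tag{1}$$
with equality if and only if $S$ kills $\chi$. Thus the set of characters killed by $S$ is closed under Galois conjugation.

Part (a) of the next lemma is a form of Delsarte's design-orthogonality, which is used together with Galois conjugation in [3].

**Lemma 4.** *Let $(A,B)$ be a witness for $T\times T$ acting on $T$.*

*(a) Every non-trivial irreducible character is killed by $A$ or by $B$.*

*(b) No non-identity element of $A^{-1}A$ is conjugate to an element of $B^{-1}B$.*

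*Proof.* The witness condition says that, for each $g\in T$, the map $(a,b)\mapsto a^{-1}gb$ is a bijection $A\times B\to T$. So for $\chi\ne1$,
$$\rho_\chi(A)^*\rho_\chi(g)\rho_\chi(B)=\rho_\chi(T)=0.$$
The matrices $\rho_\chi(g)$ span the full matrix algebra, which gives (a).

If $a^{-1}a'$ is conjugate to $b^{-1}b'$, then $a'a^{-1}=gb'b^{-1}g^{-1}$ for some $g$. Then $a^{-1}gb=a'^{-1}gb'$, so $a=a'$. This gives (b). ∎

**Lemma 5.** *(a) If $S$ kills a real-valued irreducible character of odd degree, then $|S|$ is even.*

*(b) If every non-trivial irreducible character is killed by $S$ or by $S'$, then $|S\cap S'|=|S||S'|/|T|$.*

*Proof.* (a) For real-valued $\chi$, the left side of (1) is $|S|\chi(1)$ plus twice an algebraic integer. If it vanishes, then $|S|\chi(1)$ is even.

(b) Summing the regular character over all $s^{-1}s'$ with $s\in S$ and $s'\in S'$ gives
$$|T||S\cap S'|=\sum_\chi\chi(1)\operatorname{tr}\big(\rho_\chi(S)^*\rho_\chi(S')\big)=|S||S'|.\qquad∎$$

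For earlier uses of congruences to exclude sharply transitive sets, see Müller and Nagy [9].

## 3. The Suzuki groups

From now on $T=\mathrm{Sz}(q)$ with $q\ge8$, and
$$r=\sqrt{2q},\qquad n=q^2+1,\qquad n_\pm=q\pm r+1.$$
Thus $r$ is a power of $2$ with $4\le r\le q/2$. Also $n=n_+n_-$ and $|T|=q^2n(q-1)$. We use the following results of Suzuki [11]. The subgroups and characters are in §15 and §17 of that paper.

**(S1)** $T$ acts $2$-transitively on a set $\Delta$ of size $n$. A point stabilizer $P=UH$ is a Frobenius group with kernel $U$ of order $q^2$ and cyclic complement $H$ of order $q-1$. There is an involution $w$ inverting $H$, and $T\setminus P$ is the disjoint union of the sets $UwhU$ for $h\in H$.

**(S2)** There are cyclic subgroups $C_\pm$ of orders $n_\pm$. A non-identity element either has order $2$ or $4$ and fixes exactly one point of $\Delta$, or is conjugate into $H$ and fixes exactly two points, or is conjugate into $C_+$ or $C_-$ and fixes no point.

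**(S3)** The order of a proper subgroup divides $q^2(q-1)$, $2(q-1)$, $4n_+$, $4n_-$, or $|\mathrm{Sz}(q_0)|$ for some $q_0$ with $q_0^3\le q$. None of these numbers is divisible by $n$ (note that $|\mathrm{Sz}(q_0)|<q_0^5<n$). So no proper subgroup is transitive on $\Delta$.

**(S4)** The non-trivial irreducible characters are as follows, with repetitions. Here $\alpha$ runs over the non-trivial linear characters of $H$, and $\theta$ over those of $C_+$ or $C_-$ respectively. We put $\tilde\theta(c)=\theta(c)+\theta(c^{-1})+\theta(c^q)+\theta(c^{-q})$.

| | $1$ | order $2$ | order $4$ | $1\ne h\in H$ | $1\ne c\in C_+$ | $1\ne c\in C_-$ |
|---|---|---|---|---|---|---|
| $\mathrm{St}$ | $q^2$ | $0$ | $0$ | $1$ | $-1$ | $-1$ |
| $X_\alpha$ | $n$ | $1$ | $1$ | $\alpha(h)+\alpha(h^{-1})$ | $0$ | $0$ |
| $Y^+_\theta$ | $(q-1)n_-$ | $r-1$ | $-1$ | $0$ | $-\tilde\theta(c)$ | $0$ |
| $Y^-_\theta$ | $(q-1)n_+$ | $-r-1$ | $-1$ | $0$ | $0$ | $-\tilde\theta(c)$ |
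| $W_1,W_2$ | $r(q-1)/2$ | $-r/2$ | $\pm r\sqrt{-1}/2$ | $0$ | $1$ | $-1$ |

The permutation character on $\Delta$ is $1+\mathrm{St}$, and $X_\alpha$ is induced from the character $\alpha$ of $P/U\cong H$. Also $W_2=\overline{W_1}$, so a set kills $W_1$ if and only if it kills $W_2$.

Put $W=W_1+W_2$ and
$$R^\pm=\mathrm{St}-1\mp W.$$
The table shows that the values of $R^\pm$ are obtained by putting $\theta=1$ in the row of $Y_\theta^\pm$. Let $Q^\pm$ agree with $R^\pm$ on elements of order $1$, $2$ or $4$, and vanish elsewhere. Since $\tilde\theta\le4$, and by orthogonality of the characters of $C_\pm$,
$$Y^\pm_\theta\ge R^\pm\quad\text{pointwise}, \tag{2}$$
$$R^\pm+\sum_{\theta\ne1}Y_\theta^\pm=n_\pm Q^\pm. \tag{3}$$
The sum in (3) is over all $n_\pm-1$ non-trivial linear characters of $C_\pm$.

## 4. Multipliers

Identify $\Delta$ with $T/P$, with $T$ acting on the left, and choose a representative $\tau_x$ of each coset $x$. For $g\in T$ and $x\in\Delta$, let the *multiplier* $\mu(g,x)\in H$ be the image of $\tau_{gx}^{-1}g\tau_x\in P$ under $P\to P/U\cong H$. Then
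$$\mu(gg',x)=\mu(g,g'x)\,\mu(g',x). \tag{4}$$
Since $P$ is a Frobenius group with kernel $U$, we have:

**(M)** If $gx=x$, then $\mu(g,x)=1$ exactly when $g$ has order $1$, $2$ or $4$. Otherwise $g$ is conjugate to $\mu(g,x)$.

For $F$ in the group ring $\mathbb Z[H]$, let $|F|$ be the sum of its coefficients. Put $\underline H=\sum_{h\in H}h$. An element of $\mathbb Z[H]$ is an integer multiple of $\underline H$ if and only if every non-trivial linear character of $H$ vanishes on it.

For $S\subseteq T$ and $x,y\in\Delta$, define
$$S_{xy}=\sum_{g\in S,\ gx=y}\mu(g,x)\in\mathbb Z[H].$$
The representation induced from $\alpha$ has a basis $(e_x)$ with $ge_x=\alpha(\mu(g,x))e_{gx}$. Consequently:

* $S$ kills $X_\alpha$ if and only if $\alpha(S_{xy})=0$ for all $x,y$;
* $S$ kills $\mathrm{St}$ if and only if $|S_{xy}|=|S|/n$ for all $x,y$.

For $s\in S$, let $u_S(s)$ be the number of elements of order $2$ or $4$ in $s^{-1}S$. By (4) and (M), the coefficient of $\mu(s,x)$ in $S_{x,sx}$ is the number of elements of $s^{-1}S$ that fix $x$ and have order $1$, $2$ or $4$. Hence, by (S2),
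$$\sum_{x\in\Delta}\big(\text{coefficient of }\mu(s,x)\text{ in }S_{x,sx}\big)=n+u_S(s). \tag{5}$$

The next lemma is modelled on the use of Segre's lemma of tangents to classify sharply transitive subsets of $\mathrm{PGL}(2,q)$. That classification is due to Thas and to Bader and Lunardon; see Eberhard [7] for a short proof.

**Lemma 6.** *Let $\lambda$ be a positive integer prime to $q-1$. There is no set $B\subseteq T$ such that every $B_{xy}$ is $\lambda$ times a single element $h_{xy}$ of $H$.*

*Proof.* In this proof we write the values of $H$-valued functions additively.

For $g\in UwhU$, put $\delta(g)=h$. Let $p,p'\in P$ have images $\bar p,\bar p'$ in $H$. Since $H$ normalizes $U$ and $w$ inverts $H$,
$$\delta(p^{-1}gp')=\bar p+\delta(g)+\bar p'.$$
Put $d(x,z)=\delta(\tau_x^{-1}\tau_z)$ for $x\ne z$, and $d(x,x)=0$. For any $g\in T$,
$$\tau_x^{-1}\tau_z=(\tau_{gx}^{-1}g\tau_x)^{-1}\,(\tau_{gx}^{-1}\tau_{gz})\,(\tau_{gz}^{-1}g\tau_z).$$
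Therefore
$$\mu(g,x)+\mu(g,z)+d(gx,gz)-d(x,z)=\begin{cases}0&\text{if }z\ne x,\\ 2\mu(g,x)&\text{if }z=x.\end{cases}$$

Suppose that $B$ exists. Fix $x$ and $y$, put $z=g^{-1}y$, and sum over $g\in B$. Each of $gx$ and $g^{-1}y$ takes every value in $\Delta$ exactly $\lambda$ times. So, in the additive group $H$,
$$2\lambda h_{xy}=\Big(\sum_{g\in B}\mu(g,x)-\lambda\sum_{z\in\Delta} d(x,z)\Big)+\Big(\sum_{g\in B}\mu(g,g^{-1}y)+\lambda\sum_{z\in\Delta} d(z,y)\Big).$$
The first bracket depends only on $x$, and the second only on $y$. As $2\lambda$ is prime to $|H|$, there are functions $f,f':\Delta\to H$ with
$$\mu(b,x)=f(x)+f'(bx)\qquad(b\in B,\ x\in\Delta).$$

By (4), the set
$$K=\{g\in T:\ \mu(g,x)=f(x)-f(gx)\text{ for all }x\in\Delta\}$$
is a subgroup of $T$. If $g=b^{-1}b'$ with $b,b'\in B$, then (4) gives
$$\mu(g,x)=\mu(b',x)-\mu(b,gx)=f(x)-f(gx).$$
So $K$ contains $B^{-1}B$ and is transitive on $\Delta$. By (S3), $K=T$. But an element of $K$ has trivial multiplier at each of its fixed points, and by (M) this fails for the non-identity elements of $H$. ∎

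## 5. Proof of Theorem 1

Suppose that $(A,B)$ is a witness. Then so is $(B,A)$, so by Lemma 4 we may assume that $B$ kills $\mathrm{St}$. All the numbers $|B_{xy}|$ then equal $\lambda=|B|/n$, and $|A|\lambda=q^2(q-1)$. Write
$$\lambda=t\ell,\qquad k\ell=q-1,\qquad |A|=q^2k/t,$$
where $t$ is a power of $2$ and $k,\ell$ are odd positive integers.

Every $X_\alpha$ is killed by $A$ or $B$. So for all $x,y,z,v\in\Delta$, the product $A_{xy}B_{zv}$ is an integer multiple of $\underline H$. The multiple is $|A_{xy}|\lambda/(q-1)=t|A_{xy}|/k$. Hence $m_{xy}=|A_{xy}|/k$ is an integer, and
$$A_{xy}B_{zv}=t\,m_{xy}\,\underline H. \tag{6}$$

For $a\in A$, put $M(a)=\sum_x m_{x,ax}$. Each term is positive, so $M(a)\ge n$. Counting fixed points of the elements of $a^{-1}A$ gives
$$kM(a)=\sum_x|A_{x,ax}|=(1+\mathrm{St})(a^{-1}A).$$
By (S2), this is at most $n+2(|A|-1)-u_A(a)$. Thus
$$kn\le kM(a)\le q^2-1+\frac{2q^2k}{t}-u_A(a). \tag{7}$$

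### Step 1. We have $t\ge2$.

Suppose that $t=1$. Then $|B|$ is odd. The $X_\alpha$ are real-valued of odd degree, so by Lemmas 5(a) and 4(a) they are all killed by $A$. Each $A_{xy}$ is therefore a multiple of $\underline H$, and $q-1$ divides $|A|=q^2k$. So $k=q-1$ and $\lambda=1$. This contradicts Lemma 6.

### Step 2. $B$ kills every $Y_\theta^-$. If $A$ kills $W_1$ and $W_2$, then $B$ also kills every $Y_\theta^+$.

For a class function $\varphi$, put $[\varphi]=\sum_{a\in A}\varphi(a^{-1}A)$. Since $t\ge2$, for each $a\in A$ we have
$$(\mathrm{St}-1)(a^{-1}A)=kM(a)-2|A|\ge kn-kq^2>0.$$
So $[\mathrm{St}-1]>0$. By (2),
$$[Y_\theta^\pm]\ge[\mathrm{St}-1]\mp[W].$$
By (1), $[W]\ge0$, so $[Y^-_\theta]>0$. If $A$ kills $W_1$ and $W_2$, then $[W]=0$ and also $[Y_\theta^+]>0$. An irreducible character $\chi\neq1$ with $[\chi]>0$ is not killed by $A$, and so is killed by $B$.

### Step 3. If $k=1$, then $B$ kills every $X_\alpha$. If $k>1$, then $t=2$. In both cases, every non-zero coefficient of every $B_{zv}$ equals $t$.

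First let $k=1$. Then $|A|\le q^2/2$. Since $X_\alpha\ge-2$ pointwise,
$$X_\alpha(a^{-1}A)\ge n-2(|A|-1)>0\qquad(a\in A).$$
So $B$ kills every $X_\alpha$. As $\lambda=t(q-1)$, we get $B_{zv}=t\underline H$.

Now let $k>1$. If $t\ge4$, then (7) gives $kq^2<q^2+kq^2/2$, which is impossible. So $t=2$, and (7) gives
$$u_A(a)<n\quad\text{and}\quad M(a)<2n\qquad(a\in A). \tag{8}$$
In particular, $m_{xy}=1$ for some $x,y$.

Let $e$ be the largest coefficient occurring in any $B_{zv}$. All coefficients are non-negative, so by (6) each coefficient of $A_{xy}$ is at most $2m_{xy}/e$. Taking $m_{xy}=1$ shows that $e\le2$.

For $S\in\{A,B\}$, put
$$F_S=\sum_{x,y}S_{xy}S_{xy}^*,$$
where $*$ is the linear extension of $h\mapsto h^{-1}$. Let $c_S$ be the coefficient of the identity in $F_S$. It is the sum of the squares of all the coefficients of all the $S_{xy}$. With $N=\sum_{x,y}m_{xy}^2$, the bounds on the coefficients give
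$$c_A\le\sum_{x,y}\frac{2m_{xy}}e\,|A_{xy}|=\frac{2kN}{e},\qquad c_B\le e\sum_{z,v}|B_{zv}|=en^2\lambda. \tag{9}$$

We show that both inequalities are equalities. If $h\ne1$ occurs in $F_S$, then by (4) we have $h=\mu(g,x)$ for some $g\in S^{-1}S$ fixing $x$. By (M), $h$ is conjugate to $g$. So by Lemma 4(b), only the identity occurs in both $F_A$ and $F_B$. Since $F_B^*=F_B$, the coefficient of the identity in $F_AF_B$ is $c_Ac_B$.

On the other hand, $F_AF_B$ is a multiple of $\underline H$ by (6). Using $k\lambda=2(q-1)$, we obtain
$$c_Ac_B=\frac{|F_A||F_B|}{q-1}=\frac{k^2N\cdot n^2\lambda^2}{q-1}=2kNn^2\lambda.$$
This is the product of the two bounds in (9), so both are attained. Thus every non-zero coefficient of $B_{zv}$ equals $e$, and every non-zero coefficient of $A_{xy}$ equals $2m_{xy}/e$.

If $e=1$, then every non-zero coefficient of every $A_{xy}$ is at least $2$. Then (5) gives $u_A(a)\ge n$, contrary to (8). So $e=2=t$.

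### Step 4. $r$ divides $t(\ell-1)$.

Fix $b\in B$ and put $B'=b^{-1}B$. Let $\nu=1+u_B(b)$ be the number of elements of order $1$, $2$ or $4$ in $B'$. By (5) and Step 3, $n+u_B(b)=nt$. Since $n\equiv1\pmod r$, we have $\nu\equiv t\pmod r$. It remains to show that $\nu\equiv\lambda\pmod r$. One of $A$ and $B$ kills both $W_1$ and $W_2$.

Suppose that $B$ does. It also kills $\mathrm{St}$ and every $Y_\theta^-$, so summing (3) over $B'$ gives
$$n_-Q^-(B')=-|B|=-n\lambda.$$
The values of $Q^-$ on elements of order $1,2,4$ are $(q-1)n_+$, $-r-1$ and $-1$. All are congruent to $-1$ modulo $r$, and $n_-\equiv1\pmod r$. Hence $\nu\equiv\lambda\pmod r$.

Suppose instead that $A$ does. By Step 2, $B$ kills every $Y_\theta^+$ and every $Y^-_\theta$. Add the two identities (3), and note that $R^++R^-=2(\mathrm{St}-1)$. Summing over $B'$ gives
$$\tfrac12(n_+Q^++n_-Q^-)(B')=-n\lambda.$$
The function on the left takes the values $n(q-1)$, $q-1$ and $-(q+1)$ on elements of order $1,2,4$, and vanishes elsewhere. All three values are congruent to $-1$ modulo $r$. Again $\nu\equiv\lambda\pmod r$.

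### Step 5. The case $k>1$ is impossible.

Here $t=2$. Put $\sigma=r/2\ge2$, so that $k\ell=2\sigma^2-1$. By Step 4, $\ell\equiv1\pmod\sigma$, and therefore $k\equiv-1\pmod\sigma$.

Suppose that $\ell>1$, so $\ell\ge\sigma+1$. Since $(2\sigma-1)(\sigma+1)>2\sigma^2-1$, we must have $k=\sigma-1$. But $k$ divides $2\sigma^2-1=2(\sigma^2-1)+1$, so $k=1$, a contradiction.

Thus $\ell=1$ and $\lambda=2$. By Step 3, every $B_{zv}$ is twice a single element of $H$. This contradicts Lemma 6.

### Step 6. The case $k=1$ is impossible.

Here $|A|=q^2/t\le q^2/2$ and $\ell=q-1$. By Step 4, $r$ divides $t(q-2)$, so $r$ divides $2t$. We shall use the inequality
$$(q-1)n_-\ge(q-1)(q/2+1)>q^2/2. \tag{10}$$

Suppose that $A$ kills some $Y_\theta^+$, and fix $a\in A$. Since $Y^+_\theta\ge-4$ pointwise,
$$0=Y_\theta^+(a^{-1}A)\ge(q-1)n_--4(|A|-1).$$
By (10), $|A|>q^2/8$. So $t\le4$ and $r\le8$. Thus $q$ is $8$ or $32$, and $n_+$ is the prime $13$ or $41$. All the characters $Y_\theta^+$ are then Galois conjugate, so $A$ kills them all. By (3) and (2),
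$$n_+Q^+(a^{-1}A)=R^+(a^{-1}A)\le Y_\theta^+(a^{-1}A)=0.$$
But $Q^+\ge-1$ pointwise, so by (10),
$$Q^+(a^{-1}A)\ge(q-1)n_--(|A|-1)>0.$$
This contradiction shows that $B$ kills every $Y_\theta^+$. By Steps 2 and 3, $B$ therefore kills every non-trivial irreducible character except possibly $W_1$ and $W_2$.

The dihedral subgroup $D=H\langle w\rangle$ has order $2(q-1)$ and contains $q-1$ involutions. So for $i=1,2$,
$$W_i(D)=\frac{r(q-1)}2-(q-1)\frac r2=0.$$
As $D$ is a subgroup, (1) shows that $D$ kills $W_1$ and $W_2$. Lemma 5(b) now gives
$$|B\cap D|=\frac{|B||D|}{|T|}=\frac{2(q-1)}{|A|}.$$
Since $|A|$ is a power of $2$ greater than $1$, it follows that $|A|=2$.

Write $A=\{a,a'\}$. If $A$ killed a non-trivial irreducible character $\chi$, then $\rho_\chi(a^{-1}a')=-I$. This is impossible, because $\rho_\chi$ is faithful and $T$ has trivial centre. So $B$ kills every non-trivial irreducible character. Lemma 5(b) then gives $|B\cap\{1\}|=|B|/|T|=1/2$, which is absurd.

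Hence no witness exists, and $T\times T$ is separating. So is every overgroup, and Theorem 1 is proved. ∎
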